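\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cbar}{\bar{\mathfrak c}}
\title{Finite simple groups and maps admitting trialities but not dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We determine, with finitely many exceptions, which finite simple groups are automorphism groups of regular maps admitting Wilson's trialities but none of his dualities. The only infinite obstructions occur in a few families of small rank.
\end{abstract}

\section{Introduction}

In~\cite{Wil}, Wilson sorted regular maps into four classes according to their behaviour under the six operations generated by duality and Petrie duality. A map is in class~III if it is invariant under the two operations of order $3$, the {\sl trialities}, but under none of the three {\sl dualities}. He found one dual pair of such maps, with automorphism group $L_2(8)$. Jones and Poulton~\cite[Theorem~3.2]{JP} extended this to all the groups $L_2(2^{3f})$, and Leemans and Stokes~\cite{LSt} extended it further to all the groups $L_2(q^3)$. These appear to be the only infinite families of simple groups for which such maps are known. In each of them the triality is a field automorphism, and Leemans and Stokes suggested that other groups with suitable outer automorphisms should behave similarly. (There are related results for hypermaps and incidence geometries~\cite{Del,LST}, where the generators satisfy different conditions.)

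Our aim is to treat all the infinite families of simple groups. Outer automorphisms turn out to be essential only in small rank.

\begin{thm}\label{main}
None of the following simple groups is the automorphism group of a regular map in class~III:
\begin{enumerate}
\item[\rm(a)] $L_3(q)$, $U_3(q)$, $L_4(2^e)$ and $U_4(2^e)$;
\item[\rm(b)] $L_2(q)$, $L_4(q)$, $U_4(q)$, $L_5(q)$, $U_5(q)$, $S_4(q)$ and $Sz(q)$, where $q$ is not a cube;
\item[\rm(c)] $L_7(2^e)$ and $U_7(2^e)$, where $3$ does not divide $e$;
\item[\rm(d)] $G_2(2^e)$, where $e$ is coprime to $6$.
\end{enumerate}
All but finitely many of the other non-abelian finite simple groups are automorphism groups of regular maps in class~III.
\end{thm}

We do not determine the finitely many exceptions, and in particular we do not treat the sporadic groups.

The first assertion is proved in \S3. In \S4 we deal with groups of large degree or rank, using coset diagrams in the manner of Conder~\cite{Con} and Lucchini, Tamburini and Wilson~\cite{LTW}. In \S\S5--9 we deal with groups of bounded rank. The idea of deforming a representation out of a subgroup, and then passing to finite groups, is taken from the work of Larsen, Lubotzky and Marion~\cite{LLM} on triangle groups. The comparison of different degenerations follows Breuillard, Green, Guralnick and Tao~\cite{BGGT}. Standard facts about groups of Lie type can be found in~\cite{GLS}, and the maximal subgroups of exceptional algebraic groups in~\cite{LS}.

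\section{Maps}

We use the algebraic description of maps in~\cite{JP,JT}. A regular map with automorphism group $G$ corresponds to an epimorphism onto $G$ from
\[\Gamma=V*\langle r\rangle,\qquad V=\{1,v_0,v_1,v_2\},\]
where $V$ is a Klein four-group and $r$ is an involution. We use the same letters for the images of these elements. The map is in class~III if and only if the automorphisms of $G$ which normalise $V$ and fix $r$ permute the $v_i$ as a cyclic group of order $3$.

Let $\tau$ be the automorphism of $\Gamma$ fixing $r$ and sending $v_i$ to $v_{i+1}$, and let $\sigma$ fix $r$ and $v_0$ and transpose $v_1$ and $v_2$. Put
\[\Lambda=\Gamma\langle\tau\rangle=A*_{\langle\tau\rangle}B,\qquad A=V\langle\tau\rangle\cong\Alt(4),\qquad B=\langle\tau,r\rangle .\]
Thus we seek quotients of $\Gamma$ which inherit $\tau$ but not $\sigma$.

We need some modules over an algebraically closed field $k$ of characteristic $p$. If $p$ is odd, let $R$ be the $3$-dimensional $A$-module on which $V$ is diagonal and $\tau$ permutes the coordinates. Let $R^{\pm}$ and $1^{\pm}$ denote $R$ and the trivial $A$-module, with $r$ acting as $\pm1$.

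If $p=2$ the simple $A$-modules are $1,\omega$ and $\bar\omega$, named after the eigenvalue of $\tau$. Their projective covers are $P$, $\omega P$ and $\bar\omega P$, where $P$ is the permutation module of degree $4$. On a module with no projective summand we have $\sum_{v\in V}v=0$, and the radical lies in the socle. For a triple $x=(x_0,x_1,x_2)$ of non-zero scalars with sum $0$, let $J(x)$ be the $V$-module
\[v_i\mapsto\Big(\,\begin{matrix}1&x_i\cr0&1\end{matrix}\,\Big).\]
If $x$ and $y$ are proportional then $J(x)\cong J(y)$. Otherwise these modules are not isomorphic, and $J(x)\otimes J(y)$ is free since $\sum x_iy_i\ne0$. In particular, $J(x)$ is $\tau$-invariant only if $x_1/x_0$ is $\omega$ or $\bar\omega$. These two cases give the natural modules $J$ and $\bar J$ of $A\le SL_2(4)$, with socles $\omega$ and $\bar\omega$, and $J\otimes\bar J\cong P$.

\section{Groups with no maps in class III}

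\begin{lemma}\label{two}
Let $p=2$, and let $U$ be an irreducible $\Lambda$-module of dimension $n>1$. If $U$ has no projective $A$-summand then every eigenspace of $\tau$ has even dimension. Moreover $n\ne2,3,7$, and if $n=5$ then, up to a twist by a character, $U$ is $P\oplus\omega$ or $P\oplus\bar\omega$ as an $A$-module.
\end{lemma}

\pf In an eigenspace of $\tau$ of dimension $d$, the involution $r$ fixes a subspace of dimension at least $d/2$. This meets $U^V$ trivially, by irreducibility. The same holds in $U^*$. Hence the corresponding simple module occurs at most $d/2$ times in the socle of $U$, and at most $d/2$ times in its head.

In a module with no projective summand these two multiplicities have sum $d+m$, where $m$ is the number of simple summands of the given type. This proves the first assertion and excludes $n=3$. If $n=2$ then $\tau$ is scalar, so $V$ is trivial and $U$ is reducible.

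If $n=5$ or $7$ we may assume that $U=P\oplus T$. The inequalities show that $1$ occurs an even number of times as a composition factor of $T$, and never as a summand. They also show that $\omega$ occurs at most once as a summand of $T$, and only if its composition multiplicity is odd; similarly for $\bar\omega$. This settles $n=5$. An indecomposable module of dimension $2$ or $3$ has distinct composition factors. So if $\dim T=3$ then $T$ must be the sum of $\omega$ or $\bar\omega$ and a module with factors $\omega,\bar\omega$, and this contradicts the last condition. \qed

Note that when $p=2$ every projective representation of $\Lambda$ lifts to a linear one.

\begin{lemma}\label{five}
Let $\Lambda\to PGL(U)$ have irreducible image, where $2\le\dim U\le5$. If $p=2$, assume that $U$ has a free $V$-summand. Then some automorphism of $PGL(U)$ fixes $v_0$ and $r$ and inverts $\tau$.
\end{lemma}

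\pf Lift the generators to $GL(U)$. The lifts of $r$ and $\tau$ commute, since their orders in $PGL(U)$ are coprime. Let $\cal S$ be the space of symmetric forms for which $v_0$ and $\tau$ are self-adjoint, and $\cal L$ the space of alternating forms for which $\tau$ is self-adjoint. We claim that $\dim{\cal S}>\dim{\cal L}$.

Let $p$ be odd. If $V$ lifts to a four-group then $U=R\oplus T$, where $V$ is trivial on $T$ and $\dim T\le2$. Since $\tau$ is cyclic on $R$, we have $\dim{\cal L}=\dim T+\dim{\cal L}(T)=\dim{\cal S}(T)$. The matrix of a transposition gives one further element of $\cal S$, on $R$. If $V$ lifts to $Q_8$ then $U$ is the tensor product of a $2$-dimensional $SL_2(3)$-module, on which ${\cal S}\ne0$, and a $\langle\tau\rangle$-module $T$. If $\dim T=1$ then ${\cal L}=0$. If $\dim T=2$ then $(\dim{\cal S}(T),\dim{\cal L})$ is $(3,2)$ or $(2,1)$ as $\tau$ is scalar on $T$ or not. Finally let $p=2$. On $P$, a transposition and the all-ones matrix give independent elements of $\cal S$. By Lemma~\ref{two}, $\dim{\cal S}\ge\dim U-2$ and $\dim{\cal L}=\dim U-3$. This proves the claim.

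The linear map ${\cal S}\to{\cal L}$ sending $\beta$ to $\beta(xr,y)-\beta(x,yr)$ therefore kills some $\beta\ne0$. The radical of $\beta$ is $\Lambda$-invariant, so it is zero. The required automorphism sends each element to the inverse of its adjoint. \qed

\begin{thm}\label{neg}
The groups listed in Theorem~\ref{main} have no maps in class~III.
\end{thm}

\pf By results of Nuzhin the groups in (a) are not quotients of $\Gamma$; see~\cite{Jon}. In the remaining cases the groups of field and graph automorphisms have order coprime to $3$, so $\tau$ must be inner-diagonal. This is impossible for $Sz(q)$, whose order is coprime to $3$. In the other cases $\Lambda$ acts projectively and irreducibly on the natural module $U$, so Lemma~\ref{two} excludes (c) and $L_2(2^e)$.

For $S_4(2^e)$, after applying a graph automorphism we may assume that the eigenspaces of $\tau$ have dimensions $2,1,1$. Thus Lemma~\ref{five} applies in all the remaining cases of (b). The automorphism it provides fixes $r$ and acts on $V$ as $\sigma$, so it preserves $G=\langle V,r\rangle$ and gives a duality.

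In case (d), $U$ is a $6$-dimensional symplectic space over $\F_q$, and $\omega\notin\F_q$. Put $\nu=\sum_{v\in V}v$. Its rank is the number of free summands of $U$, so it is at most $1$.

Suppose that the $v_i$ are long root elements. Then $(uv_i,u)=0$ for all $u$, so $\nu$ has even rank and hence $\nu=0$. Thus $[U,V]$ is totally isotropic and $\dim U^V\ge3$. The quadratic forms which polarise to the symplectic form make up an affine space of dimension $6$. Those vanishing on $[U,V]$ are $V$-invariant, and $r$, like every symplectic involution, also preserves one. So $V$ and $r$ fix affine subspaces of dimension at least $3$. These have no common direction, by irreducibility, so they meet. But $G$ is transitive on the non-zero vectors, so it preserves no such form.

Hence the $v_i$ are short root elements, and $\dim[U,v_i]=3$. If $\nu\ne0$ then $U\cong\F_qV\oplus J(x)$ with $J(x)$ invariant under $\tau$, forcing $\omega\in\F_q$. Thus $\nu=0$, and the three subspaces $[U,v_i]$ all equal $U^V$. Define $e_i\in U$ by $(uv_i,u)=(u,e_i)^2$. For a short root element this vector spans the weight space of its root, and the stabiliser of $[U,v_i]$ is the parabolic subgroup fixing $\langle e_i\rangle$. So the $e_i$ are non-zero vectors on a single line, with sum $0$. Since $\tau$ permutes them cyclically, again $\omega\in\F_q$, a contradiction. \qed

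\section{Groups of large degree or rank}

\begin{thm}\label{large}
If $n$ is sufficiently large then $\Alt(n)$ has a map in class~III. So has every simple classical group of sufficiently large dimension, over any finite field.
\end{thm}

\pf {\sl Step 1: a permutation representation.} Let $\Delta$ consist of a point $*$, fixed by $V$, and $m$ regular orbits $V\times\{j\}$, $1\le j\le m$. Let $a_j=v_0$ for $j\le7$, and let $a_8,a_9,\ldots$ be $v_1,v_2,v_1,v_2,\ldots$. Let $r$ transpose $*$ with $(1,1)$, transpose $(a_j,j)$ with $(1,j+1)$ for $j<m$, and fix all other points. Then
\[O=\{*\}\cup\{(1,j),(v_0,j):j\le8\}\]
is a $17$-cycle of $v_0r$. Every other orbit of each group $\langle v_i,r\rangle$ has at most $6$ points.

Now let $\Lambda$ act on $\Delta\times{\bf Z}_3$, with $\tau$ adding $1$ to the second coordinate, and with $r$ and $v_i$ acting on the {\sl layer} $\Delta\times\{l\}$ as $r$ and $v_{i-l}$. We identify $\Delta$ with layer $0$. For $j=20,30,\ldots$ with $j\le m-10$, call $\{(v_0,j)\}\times{\bf Z}_3$ a {\sl site}; its points are fixed by $r$. At $b$ sites attach an $A$-orbit of length $4$, and at $c$ others an $A$-orbit of length $3$. In each case we redefine $r$ to pair the site $\tau$-equivariantly with the $3$-cycle of $\tau$ on the new orbit, and to fix any remaining point.

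If $b\ge1$ then $\Gamma$ is transitive on the resulting set $\Omega$. It has $n=12m+3+4b+3c$ points, and $r$ has $3(m+b+c)$ transpositions. Taking $1\le b\le3$ and $0\le c\le7$ gives every large $n$ with $r$ even, since replacing $(m,c)$ with $(m-1,c+4)$ changes the parity of $r$. Apart from $O$, the cycles of $v_0r$ have length at most $6+6+2=14$.

\smallskip
{\sl Step 2: the classical groups.} Let $G$ be a quasisimple classical group of large dimension. We can write its natural module as
\[U=\bigoplus_{x\in\Omega}Y_x\oplus Z_0\oplus Z_1\oplus Z_2 .\]
In the linear case the $Y_x$ are lines and $Z_l=0$. Otherwise the sum is orthogonal, the $Y_x$ are hyperbolic planes, and the $Z_l$ are copies of an anisotropic space $Z$ of dimension at most $2$, possibly zero. This is possible because the relevant Witt groups have exponent dividing $4$. Let $\Lambda$ permute the $Y_x$, and let $\tau$ permute the $Z_l$ while $\Gamma$ acts trivially on them. For $\Theta\subseteq\Omega$, let $G(\Theta)$ be the classical group on $\bigoplus_{x\in\Theta}Y_x$.

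By~\cite{GS}, if $|\Theta|=5$ then $G(\Theta)$ is generated by involutions $t_1,\ldots,t_h$, with $h$ bounded independently of the field. Choose $5h+6$ unused sites, and call their points {\sl special}. Define an involution $t$, acting in the same way in each layer $l$, as follows. On $h$ disjoint sets of five special points it acts as $t_1,\ldots,t_h$. In the span of the other six we choose three mutually orthogonal copies of $Z$; then $t$ interchanges the first with $Z_l$, interchanges the other two, and fixes the orthogonal complement. These two interchanges are conjugate isometries, so $t\in G$. Since $t$ commutes with $r$ and $\tau$, the group $H=\langle V,rt\rangle\le G$ admits the triality $\tau$. For $G=\Alt(n)$ we take $t=1$.

In a given layer the special points lie in distinct cycles of $v_0r$, all of the same length $d\le6$. The element $v_0rt$ permutes cyclically $d+1$ copies of $Z$, and on the rest of the span of these cycles its $d$th power is an involution. Hence $\pi=(v_0rt)^{14!}$ is the permutation matrix of a $17$-cycle on $O$.

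\smallskip
{\sl Step 3: generation.} The supports of $\pi$ and $\pi'=\pi^{v_1}$ meet only in $*$, so their commutator is a $3$-cycle. Alternating groups on overlapping sets of size at least $3$ generate the alternating group on their union. It follows that $\langle\pi,\pi'\rangle=\Alt(\Theta_0)$, where $\Theta_0=O\cup Ov_1$.

Let $\Theta\supseteq\Theta_0$ be maximal with $\Alt(\Theta)\le H$. It is $V$-invariant, since $V$ fixes $*$. If $z\in\Theta$ is not special, then conjugating a $3$-cycle on $z$ and two points of $O$ by $rt$ shows that $zr\in\Theta$. Special points are fixed by $r$, so $\Theta$ is $\Gamma$-invariant and $\Theta=\Omega$. This proves generation for $\Alt(n)$.

In the classical case it follows that $r$, and hence $t$, lies in $H$. Take $g\in\Alt(\Omega)$ moving one copy of $t_i$ off the support of $t$, and fixing the rest of that support. Then $tt^g$ acts as $(t_i,t_i)$ on two $5$-sets. So on any three disjoint $5$-sets, $H$ contains $(y,y,1)$ and $(y,1,y)$ for all $y$ in the corresponding classical group. Taking commutators shows that $H$ contains $G(\Theta)$ for every $5$-set $\Theta$. These groups contain all the root subgroups of $G(\Omega)$, so $G(\Omega)\le H$.

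If $Z\ne0$, the subspaces on which $G(\Omega)$ and $G(\Omega)^t$ act together span $U$, and they share a hyperbolic plane $Y_x$. So these two groups generate the unipotent radicals of the stabilisers of two singular points of $Y_x$, and these radicals generate $G$. Thus $H=G$.

\smallskip
{\sl Step 4: no duality.} Suppose that an automorphism of $G/Z(G)$ fixes $v_0$ and $rt$ and transposes $v_1$ and $v_2$. It fixes $\pi$, and it inverts $\pi'$ since $v_0$ inverts $\pi$. It therefore acts on $\Alt(\Theta_0)$ as the permutation fixing $O$ pointwise and transposing each $(v_1,j)$ with $(v_2,j)$. So it interchanges the $3$-cycles $(*,(1,1),(v_2,8))$ and $(*,(1,1),(v_1,8))$. However, conjugation by $rt$ keeps the first of these in $\Alt(\Theta_0)$ but not the second, a contradiction. \qed

\section{Deformations of maps}

We may now fix the root system. From here on $k$ is uncountable, and $X$ is a semisimple algebraic group over $k$.

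A {\sl frame} is a triple $(V,\tau,r)$, defined over $\bar\F_p$, which satisfies the relations of $\Lambda$ in an algebraic group $\hat X$ with identity component $X$. We also use {\sl plain} frames, in which $\tau=1$, $A=V$, and only the relations of $\Gamma$ are imposed. We pass freely between isogenous groups, so the relations need only hold modulo the centre.

Put $C=C_X(\tau)^0$ and $\cO=r^C$. The {\sl members} of the frame are the triples $(V,\tau,s)$ with $s\in\cO$. A {\sl limit} is a triple in the closure of the set of $X$-conjugates of members. The {\sl group} of a member or limit is the closure of the subgroup it generates.

The frame is {\sl dense} in $X$ if the group of some member contains $X$. The same then holds for the member which is generic over $\bar\F_p$. Indeed, in every representation the algebra spanned by a member has its largest dimension at the generic point, and a proper closed subgroup of $X$ stabilises, in some representation, a line which $X$ does not.

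The frame is {\sl asymmetric} if, for some limit $\rho$, the closure of $\{(\rho(w),\rho(w^\sigma)):w\in\Gamma\}$ contains an element $(g,1)$ with $g$ semisimple of infinite order. In that case no algebraic automorphism of $X$ induces $\sigma$ on the generic member. For otherwise $\rho(w)$ and $\rho(w^\sigma)$ would have the same characteristic polynomial on the Lie algebra, for every $w$ and every limit.

Conversely, let the frame be dense in a simple group $X$. By Goursat's lemma it is asymmetric unless some bijective endomorphism, or the inverse of one, induces $\sigma$ on the generic member. The square of such a map fixes a dense subgroup, so the map is an algebraic automorphism.

Asymmetry is inherited by overgroups of $X$. It is also inherited by products of frames in commuting subgroups, since each base triple generates a finite group. A product of dense frames is dense: otherwise Goursat's lemma would give an algebraic relation between non-constant traces depending on independent parameters.

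Now let $X$ be simple and adjoint, let $F$ be a Steinberg endomorphism, and let $G=(X^F)'$. A frame is {\sl good for} $G$ if it is dense, asymmetric and fixed by $F$, with $V$ and $r$ in $G$.

\begin{lemma}\label{transfer}
Suppose that $|G|$ exceeds a constant depending only on the root system. Then $G$ has a map in class~III in each of the following cases:
\begin{enumerate}
\item[\rm(a)] there is a good frame for $G$;
\item[\rm(b)] there are a dense plain frame in $G$ and a Steinberg endomorphism $\phi$, with $\phi^3=F$, fixing $r$ and permuting the $v_i$ cyclically, and no non-trivial algebraic automorphism normalises $V$ and fixes the generic $s\in\cO$.
\end{enumerate}
\end{lemma}

\pf Let $\cal A$ be the group generated by the bijective endomorphisms of $X$. Every automorphism of $G$ extends to an element of $\cal A$. There is a homomorphism $\alpha\mapsto|\alpha|\in p^{{\bf Z}/2}$ on $\cal A$, taking the value $p$ on the Frobenius map. Its kernel consists of the algebraic automorphisms, and the elements with $|\alpha|>1$ are the Steinberg endomorphisms. For these, a connected $\alpha$-stable subgroup of dimension $d$ has between $(|\alpha|-1)^d$ and $(|\alpha|+1)^d$ fixed points.

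We use two results of Larsen and Pink~\cite[Theorems 0.5 and 4.2]{LP}, both uniform in $p$.
\begin{enumerate}
\item[(i)] There is a representation of $X$, defined over $\bf Z$, such that any finite subgroup with the same invariant subspaces as $X$ lies between $(X^{F_0})'$ and $X^{F_0}$ for some Steinberg endomorphism $F_0$.
\item[(ii)] A closed subset of $X$ of dimension $d$ and bounded degree contains $O(|\alpha|^d)$ points of $X^\alpha$.
\end{enumerate}

In case (a) put $\phi=F$. In both cases let $q=|\phi|$, $N=C_X(A)^0$, $a=\dim N$ and $b=\dim\cO$. The group $N$ acts on $\cO$ with finite generic stabiliser. If $a=b$ then some member over $\bar\F_p$ would be $N$-conjugate to the generic one, and hence dense, whereas it generates a finite group. So $b>a$.

The set $r^{C^\phi}\subseteq G$ has at least a constant times $q^b$ elements $s$. Let $S(s)$ be the subgroup of $\cal A$ normalising $V$ and fixing $s$. We discard those $s$ for which $\langle V,s\rangle$ spans a smaller algebra than $X$ in the representation (i). We also discard those for which the algebraic part of $S(s)$ is larger than $\langle\tau\rangle$. These conditions define constructible sets of bounded complexity which miss the generic point. By (ii) we lose $O(q^{b-1})$ elements.

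For the remaining $s$, the group $S(s)/\langle\tau\rangle$ is infinite cyclic. If $\phi$ does not generate it, there is some $\alpha\in S(s)$ with $\alpha^m\in\phi\langle\tau\rangle$ for a prime $m=O(\log q)$, and $\alpha$ normalises $A$. For given $m$, such elements $\alpha$ lie in boundedly many cosets of $N$. By the Lang--Steinberg theorem each coset is a single $N$-class, and two of its elements with the same $m$th power are conjugate under $N^\phi$. So there are $O(q^{a-a/m})$ possibilities for $\alpha$. By (ii), each fixes $O(q^{b/m})$ points of $\cO$. Since $b>a$, these account for only $O(q^{b-1/2}\log q)$ elements $s$.

So for large $q$ some $s$ survives with $S(s)=\langle\phi,\tau\rangle$. This group permutes the $v_i$ as a cyclic group of order $3$, with kernel $\langle F\rangle$. The endomorphism $F_0$ given by (i) for $\langle V,s\rangle$ lies in this kernel. Since $\langle V,s\rangle\le G$ we have $F_0=F$. Thus $\langle V,s\rangle=G$, and the map is in class~III. \qed

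It remains to find criteria for density. A subgroup of $\hat X$ is {\sl $X$-irreducible} if it normalises no proper parabolic subgroup of $X$. We use the following results from~\cite{Mar}. Closed $X$-irreducible subgroups are reductive, they form countably many conjugacy classes, and tuples generating them are stable under conjugation by $X$. For reductive $M\le\hat X$, the morphism $M^n/\!/M^0\to\hat X^n/\!/X$ is finite.

Suppose that some member is $X$-irreducible. This is an open condition and $k$ is uncountable, so a Zariski-dense set of members have groups conjugate to a single reductive group. We call such a group an {\sl envelope}. The frame is dense if an envelope contains $X$.

\begin{lemma}\label{env}
Let $M$ be an envelope and $K$ the group of a limit. Then the rank of $K^0$ is at most that of $M^0$. On any $X$-module, the dimensions of the composition factors of $K^0$ refine those of $M^0$.
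\end{lemma}

\pf In a faithful representation, the characteristic polynomials of the elements of $M$ form a set whose dimension is the rank of $M^0$. Its closure contains the polynomial of every word in every limit. This gives the first assertion. The words killed by every homomorphism to $M/M^0$ form a subgroup of finite index in the free group. In a dense set of members this subgroup stabilises a flag of the same type as a composition series for $M^0$. This is a closed condition, so it holds in every limit. \qed

Let $M$ be a closed subgroup containing a member $(V,\tau,s)$, and write $B=\langle\tau,s\rangle$. Let $W=\mathfrak x/\mathfrak m$ be the quotient of the Lie algebras of $X$ and $M$, and let $\cbar$ be the image in $W$ of the Lie algebra of $C$.

\begin{lemma}\label{escape}
Suppose that $M$ contains conjugates of a dense set of members, and fix $s\in\cO$. Assume either that $M^0$ is parabolic, or that $M$ is reductive and $\langle A,s\rangle$ is $X$-irreducible. Then, after conjugating $M$, we have $\langle A,s\rangle\le M$ and
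\begin{equation}\label{ineq}
\dim\cbar\le\dim\{(\xi,\zeta)\in W^A\times W^B:\xi-\zeta\in\cbar\}\le\dim W^A+\dim W^B.
\end{equation}
\end{lemma}

\pf Let $\rho_c=(v_0,v_1,\tau,s^c)$ and $\Pi=\{(g,c)\in X\times C:\rho_c^g\in M^4\}$. Some component $\Pi_0$ of $\Pi$ dominates $C$. It is invariant under $M^0$, so it has codimension at most $\dim W$ in $X\times C$.

We claim that $\Pi_0$ has a point over $c=1$. In the parabolic case this holds because $X/M^0$ is complete. In the reductive case, restrict to the open set $C'$ where $\rho_c$ is stable. The action of $X$ on stable points is proper~\cite{MFK}, so $(g,c)\mapsto(c,\rho_c^g)$ maps $\Pi_0$ onto a closed $M^0$-invariant subset of $C'\times M^4$. Its image in $C'\times(M^4/\!/M^0)$ is closed, and is finite over $C'$ by Martin's theorem. So $\Pi_0$ maps onto $C'$, proving the claim.

After conjugating $M$ we have $(1,1)\in\Pi_0$. Now $\Pi$ is a fibre of a morphism $X\times C\to(\hat X/M)^4$. The differential at $(1,1)$ factors through $W\times\cbar$, where it kills $(\xi,\eta)$ exactly when $\xi\in W^A$ and $\xi+\eta\in W^B$. Its rank is at most the codimension of $\Pi_0$, and hence at most $\dim W$. This is (\ref{ineq}). \qed

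For any module $W$, put
\[\chi(W)=\dim W^\tau-\dim W^A-\dim W^B.\]
Whenever we list three dimensions for a module, they are these. If $W$ is induced from a $\Gamma$-module $W_0$, then $\chi(W)=\dim W_0-\dim W_0^V-\dim W_0^s$. When $p$ is odd, most of our modules are signed permutation modules for $A$ and for $B$. The dimensions can then be found from characters as in characteristic $0$, even if $p=3$.

\begin{cor}\label{crit}
Let $K$ be the group of a member. Suppose that $K$ is $X$-irreducible, and that there is a largest closed subgroup $M$ which contains $K$ but not $X$. Then the frame is dense if {\rm(\ref{ineq})} fails, and in particular in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $\chi(W)>0$, and $p\ne3$ or $\tau=1$;
\item[\rm(b)] $\chi(W)>0$, $p=3$, $X$ is symplectic or orthogonal, and $\mathfrak m$ has a $\tau$-invariant complement;
\item[\rm(c)] $X=SL(U)$, and either $M^0=Sp(U)$ with $\chi(\wedge^2U)\ge0$, or $p$ is odd and $M^0=SO(U)$ with $\chi(S^2U)\ge0$.
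\end{enumerate}
\end{cor}

\pf By Lemma~\ref{escape}, an envelope contains a conjugate of $K$. If it does not contain $X$ then it lies in a conjugate of $M$, so (\ref{ineq}) holds. In cases (a) and (b) the centraliser of $\tau$ is smooth and $\cbar=W^\tau$. In case (c) we repeat the proof of Lemma~\ref{escape} in $GL(U)$, where $W$ is $\wedge^2U$ or $S^2U$ and $\cbar=W^\tau$. Now $\Pi_0$ is also invariant under multiplying $g$ by scalars, so its codimension is less than $\dim W$. This gives $\chi(W)<0$. \qed

We usually identify $M$ in one of two ways. If $K$ contains a maximal torus of $X$, then its reductive overgroups are determined, up to finite index, by $K$-invariant sets of roots. If $K$ is irreducible on $\mathfrak x/\mathfrak k$, then $M$ is the normaliser of $K^0$.

\medskip
\noindent{\bf Example 5A.} There is a plain frame in $SL_2$, defined as follows. For odd $p$ take $Q_8\le SL_2(p)$, with $r=v_0$. For $p=2$ take $J(x)$, with $r$ lower unitriangular, as in~\cite{JP}. Write $J_0$ for the natural module, and $J_1,J_2$ for its twists by $\tau$ and $\tau^2$.

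For generic $s$, the traces $t_i$ of the elements $v_is$ form a generic point of the sphere $\sum t_i^2=4$ if $p$ is odd. If $p=2$ they are $x_it$, with $t$ transcendental. The group is infinite and neither reducible nor monomial, so the frame is dense. No relation $t_j^2=t_i^{2p^e}$ holds unless $i=j$ and $e=0$. By Goursat's lemma, the six twists of the generic member by permutations of the $v_i$ are therefore jointly dense in $SL_2^6$.

Inducing to $\Lambda$ thus gives a dense asymmetric frame in $SL_2\wr\langle\tau\rangle$. (This is a parallel product in the sense of~\cite[\S5]{JP}.) It has modules
\[I_6={\rm Ind}\,J_0,\qquad I_9={\rm Ind}\,S^2J_0\quad(p\hbox{ odd}),\qquad T_8=J_0\otimes J_1\otimes J_2.\]
When $p=2$ we choose $x_1/x_0\notin\F_4$, so that $J_0\otimes J_1$ is free over $V$. This can be done over $\F_q$ for all even $q\ge8$.

\begin{lemma}\label{swap}
Let $Y$ be simple, and let $\iota,\iota':A\to Y$ be embeddings with finite centralisers which agree on $\tau$. Suppose that $\tau\in C_0=C_Y(\tau)^0$, and that $\langle\iota A,(\iota'A)^c\rangle$ is dense in $Y$ for generic $c\in C_0$. Then the frame in which $A$ is embedded by $(\iota,\iota')$, and $r$ transposes the two factors, is dense in $Y\times Y$.
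\end{lemma}

\pf Take $Y$ adjoint. For $s=r^{(c,1)}$, the subgroup $A^s$ is embedded by $(\iota'^{\,c},\iota^{c^{-1}})$. If $\langle A,A^s\rangle$ is not dense, it lies in the graph of some $\alpha\in\cal A$. Since $\alpha\iota=\iota'$, this $\alpha$ is defined over $\bar\F_p$, so the relation $\alpha(\iota'^{\,c})=\iota^{c^{-1}}$ holds for all $c\in C_0$. Hence $\alpha(c)c$ centralises $\iota A$, and by connectedness it is trivial. But $\alpha$ fixes $\tau\in C_0$, a contradiction. \qed

\noindent{\bf Example 5B.} Take $Y=SL_2$. For odd $p$ let both embeddings be $SL_2(3)\le SL_2(p)$, and choose signs so that $r^2=-1$. For $p=2$ take $J$ and $\bar J$, with $r$ acting as the field automorphism of $SL_2(4)$, and with $\tau\in SL_2(2)$. In each case $\langle\iota A,(\iota'A)^c\rangle$ is irreducible and primitive for generic $c$. It is infinite, since the trace of $\iota(v_0)\iota'(v_0)^c$ is not constant even for $c\in\langle\tau\rangle$. So we obtain a frame $Q$ in $Sp_4(p)$, with generic group $Sp_2\wr S_2$.

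If $p=2$, then $Q$ generates $S_5\le Sp_4(2)$. Applying the special isogeny of $Sp_4$ gives the other $4$-dimensional module of $S_5$. This is a frame on $P$, with $r$ a transvection, and its generic group is $O_4$.

\section{Groups of type $G_2$}

\begin{lemma}\label{sl3}
Let $p$ be odd, let $A\le SL_3$ act as $R$, and let $c=I+tE$, where $E$ is the all-ones matrix and $t$ is transcendental. Then $\langle A,A^c\rangle$ is dense in $SL_3$. Hence the frame in $SL_3.2$, with $r$ acting as inverse transpose, is dense.
\end{lemma}

\pf Let $e$ be the idempotent $(1+v_0)/2$, of rank $1$. Then ${\rm tr}(ee^c)=(1+t)(1+2t)/(1+3t)$, so the group is infinite. It is irreducible, so if it is not dense then it is monomial or it preserves a symmetric form up to scalars. In the first case the three lines are the eigenlines of both $V$ and $V^c$, which is absurd. In the second, the form is a scalar multiple of $D={\rm diag}(1,\zeta,\zeta^2)$ with $\zeta^3=1$, and $cDc$ is also diagonal. The coefficient of $t$ then shows that any two diagonal entries of $D$ have sum $0$, which is impossible. For the last assertion, note that $A^{r^g}=A^{g^{\rm T}g}$ for $g\in C$. \qed

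\begin{prop}\label{g2}
There are good frames for $G_2(q)$ with $q$ odd, for ${}^2G_2(q)$, and for $G_2(4^e)$.
\end{prop}

\pf For $p\ge5$ use the frame of Lemma~\ref{sl3} in $SL_3(p).2\le G_2(p)$. For $p=3$ take $A\times\langle r\rangle$ to be an involution centraliser in ${}^2G_2(3)$. Here $V$ lies in a maximal torus $T$, which $r$ inverts and $\tau$ normalises, so this is again the frame of Lemma~\ref{sl3} in the long root subgroup $A_2.2$. In both cases the $7$-dimensional module is $R^+\perp R^-\perp1^-$.

For $p\ge5$ we apply Corollary~\ref{crit} to $M=A_2.2$. Here $W$ is the sum of the natural module and its dual, with $\chi(W)=2-0-1$. For $p=3$ the special isogeny $\psi$ preserves $\cO$, so there are members with groups $A_2.2$ and $\tilde A_2.2$. These are non-conjugate maximal subgroups, and an envelope contains conjugates of both. Thus the frame is dense in each case.

Suppose that $g\in X$ induces $\sigma$ on the generic member. Then $g$ is an involution inverting $\tau$, and it is unique. It lies in the finite group $N_X(A)$, so it centralises all of $\cO$. If $p=3$ then $\psi(g)=g$ by uniqueness. This is impossible, since $\langle V,g\rangle$ is dihedral of order $8$ while ${}^2G_2(3)$ has abelian Sylow $2$-subgroups. If $p\ge5$ then $C=\tilde A_1T_1$, and $\langle\cO\rangle$ contains $\tilde A_1$. So $g$ and $\tau$ both lie in $C_X(\tilde A_1)=SL_2$, whose only involution is central, again a contradiction. So the frame is asymmetric.

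Now let $p=2$. Embed $A$ in $A_1\tilde A_1$, over $\F_4$, by $J$ and $\bar J$. The $6$-dimensional module is then $U=P\perp J$. The eigenspaces of $\tau$ are $2$-dimensional, and $C=\tilde A_1T_1$ induces at least $SL_2$ on each. Let $r$ be a rational involution in $C$. The space $U^V$ meets each eigenspace in at most a line, so the generic member has no $1$-dimensional submodule or, by self-duality, quotient. By Lemma~\ref{two} it has no composition factor of dimension $2$ or $3$, so it is irreducible.

The element $\nu=\sum_{v\in V}v$ has rank $1$, and it is non-zero only on $U^\tau$. So ${\rm tr}(\nu s)$ is not constant, and the generic group is infinite. The only maximal subgroup of positive dimension which is irreducible on $U$ is $A_2.2$. This cannot contain $A$, since $U$ is not a sum of two $3$-dimensional $A$-modules. So the frame is dense. It is asymmetric because $\sigma$ sends the $V$-module $P\oplus J$ to $P\oplus\bar J$. \qed

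\section{Classical groups}

Throughout this section $q\ge8$.

\begin{prop}\label{sp}
There is a good frame for $S_n(q)$ for each even $n\ge6$.
\end{prop}

\pf On $I_6$ the generic group is $K=SL_2\wr\langle\tau\rangle$, and the short roots of $Sp_6$ form a single $K$-orbit. We have $W={\rm Ind}(J_0\otimes J_1)$ and $\chi(W)=4-1-2$, so this frame is dense in $Sp_6$. For odd $p$ the frame $T_8$ is dense in $Sp_8$, since $W=S^2J_0\otimes S^2J_1\otimes S^2J_2$ is irreducible with $\chi(W)=11-4-5$.

We now add copies of $Q$, starting from $I_6$, from $T_8$ if $p$ is odd, or from $P$ if $p=2$. This reaches every $n$. At each stage $U=U'\perp Q$, and some member has group $Sp(U')\times(Sp_2\wr S_2)$, with $O_4$ in place of $Sp(U')$ if $U'=P$. The roots occurring in $U'\otimes Q$ form a single orbit, and an overgroup containing them is $Sp(U)$. So $M$ is the stabiliser of the decomposition, and $W=U'\otimes Q$.

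If $p=2$, the summands $I_6$, $P$ and $Q$ of $U'$ contribute $8-2-4$, $4-0-2$ and $8-4-4$ to $\chi(W)$, so $\chi(W)=2$. If $p$ is odd, write the $A$-module $U'$ as $J\otimes T$, where $J$ is the natural module of $SL_2(3)$ and $T$ is a $\langle\tau\rangle$-module. Since $J\otimes J=1\oplus R$, and $r$ transposes the halves of $Q$, we find that $\chi(W)=\dim T-\dim T^\tau$. This is positive, because $\tau$ has a cubic minimal polynomial on $U'$. So all these frames are dense.

Those involving $I_6$ or $T_8$ are asymmetric by Example~5A. On $P\perp Q=(P\perp J)\perp\bar J$ we have $C=Sp_2\times GL_3$, and $r-1$ has rank $1$ on each eigenspace of $\tau$. So the members include those of the $G_2$ frame on $P\perp J$, with $s$ trivial on $\bar J$. Hence these frames are also asymmetric. \qed

\begin{prop}\label{orth}
There is a good frame for each simple orthogonal group of dimension $n\ge7$ over $\F_q$, and for ${}^3D_4(q)$ with $q$ odd.
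\end{prop}

\pf First let $p$ be odd. For $n=7$ we use the $G_2$ frame, with $M=G_2$ and $W=U$. Here $W^A$ and $W^B$ are distinct lines, so (\ref{ineq}) would give $\cbar\subseteq W^A+W^B$. But $\cbar$ contains $W(1+\tau+\tau^2)$. This has dimension $3$ if $p\ge5$, while if $p=3$ it is a plane not containing $W^A$. So the frame is dense in $SO_7$. The frame $I_9$ is dense in $SO_9$, since $W={\rm Ind}(S^2J_0\otimes S^2J_1)$ is irreducible with $\chi(W)=9-3-5$.

For $n=8$ we add $1^+$ to the $7$-dimensional frame. For $n\ge9$ we take an orthogonal sum of at least one copy of $I_9$, at most two of $R^+$, and at most two of $1^+$, added in that order. At each stage $U=U'\perp U''$ with $\dim U'\ge\dim U''$, and some member has group $K\ge SO(U')$ acting irreducibly on $U''$. The $K$-module $W=U'\otimes U''$ is irreducible and generates $\mathfrak x$. So the Lie algebra of a proper overgroup lies between $\mathfrak{so}(U')$ and $\mathfrak{so}(U')\oplus\mathfrak{so}(U'')$, and the overgroup preserves the decomposition.

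For $n=8$ we have $\chi(W)=3-1-1$. For $n>9$ we use the following values of $\chi$ on tensor products:
\[\begin{array}{c|ccc}&I_9&R^+&1^+\\\hline I_9&3&3&2\\R^+&3&-1&0\\1^+&2&0&-1\end{array}\]
These give $\chi(W)>0$ at each stage, so the frames are dense, and they are asymmetric. On every summand the frame lies in the corresponding group $\Omega$. Rescaling the form on one summand gives both discriminants. For $n=8$ the frame lies in $G_2(q)\le{}^3D_4(q)$.

Now let $p=2$. Embed the frame of Proposition~\ref{sp} in $Sp_{n-2}(q)\le\Omega_n^\pm(q)$, the stabiliser of a non-singular vector $e$. The corresponding algebraic group is maximal in $SO(U)$. So if the frame is not dense, then a dense set of members fix non-singular vectors. These vectors lie in the $4$-dimensional non-degenerate space $E=U^\tau$.

The involution $r$ is non-trivial on $E$. The rank of $r-1$ is even on $U$ and on $E^\perp$, so $\dim E^r=2$. The symplectic module $e^\perp/\langle e\rangle$ has an orthogonal $V$-summand $J(x)$, and $O_2$ contains no four-group. So $A$ preserves no quadratic form polarising to the form on this module, and hence $E^A\subseteq e^\perp$. Since $A$ fixes only a line in $e^\perp/\langle e\rangle$, we have $\dim E^A\le2$.

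Now $SO(E)\le C$ is transitive on the $3$-dimensional variety of non-singular points of $E$. So a generic translate of $E^r$ shares no such point with $E^A$. Hence the frame is dense. \qed

\begin{lemma}\label{add}
Let $p=2$, and take a frame in $SL(U)$. Suppose that on each eigenspace of $\tau$ in $U$ or $U^*$, of dimension $d$, the rank of $r-1$ is $\lfloor d/2\rfloor$ and the fixed space of $V$ has dimension at most $d/2$. Let $U'$ be an $A$-submodule of dimension at least $6$ and codimension at most $2$, or codimension $1$ if the frame is plain. If $U'$ carries a frame dense in $SL(U')$, then the given frame is dense. It is asymmetric if the frame on $U'$ is.
\end{lemma}

\pf The closure of $\cO$ contains every element which commutes with $\tau$ and has square $1$. Passing to the graded module $U'\oplus U/U'$, we obtain as limits all members of the frame on $U'$, with $s$ trivial on $U/U'$. This proves the last assertion.

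It also shows that a proper non-zero submodule for the generic member has dimension or codimension at most $\dim U/U'$. By Lemma~\ref{two} there would then be a $1$-dimensional submodule or quotient, which the hypothesis on $V$ excludes. So an envelope $M$ is irreducible on $U$. By Lemma~\ref{env} and Clifford's theorem, $M^0$ is irreducible, with rank at least $\dim U'-1>\frac12\dim U$. The only such connected subgroup is $SL(U)$. \qed

\begin{prop}\label{lin}
There are good frames for $L_n(q)$ and $U_n(q)$ for all $n\ge6$, except possibly when $n=7$ and $q$ is even.
\end{prop}

\pf For $n=6$ use $I_6$, in $Sp_6(q)$. Since $\wedge^2I_6={\rm Ind}(1\oplus(J_0\otimes J_1))$ has $\chi=-1+1$, Corollary~\ref{crit}(c) applies. For odd $p$ and $n\ge7$, use the orthogonal frames. For the $7$-dimensional frame $\chi(S^2U)=10-4-6$, and for $I_9$ it is $15-6-9$. Adding a summand $U''$ increases this by $\chi(U'\otimes U'')+\chi(S^2U'')\ge1-1$, so Corollary~\ref{crit}(c) again applies. All these frames lie in both $SL_n(q)$ and $SU_n(q)$.

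Now let $p=2$. The $G_2$ frame on $P\oplus J$ is dense in $SL_6$, since the proper overgroups of $G_2$ normalise $Sp_6$, and $\chi(\wedge^2U)=5-2-3$. For $n\ge8$ take the $A$-module
\begin{equation}\label{mod}
U=\omega P\oplus\bar\omega P\oplus(J\oplus\bar J)^j\oplus T,
\end{equation}
where $T$ is $0$, $1$, $\omega\oplus\bar\omega$ or $\omega\oplus\bar\omega\oplus1$. Let $r-1$ have maximal rank on each eigenspace of $\tau$. The module $U$ is defined over $\F_2$, with a non-degenerate symmetric form, so $A$ lies in both $SL_n(q)$ and $SU_n(q)$. By Lang's theorem $r$ can be chosen in either group.

The module $\omega P\oplus\bar\omega P$ contains $\omega(P\oplus J)$ with codimension $2$. Its eigenspaces have dimensions $2,3,3$, in which $V$ fixes dimensions $0,1,1$. So Lemma~\ref{add} applies to it. The lemma continues to apply as we add $J,\bar J,\ldots,J,\bar J$, then $\omega\oplus\bar\omega$, and finally $1$. \qed

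\section{The remaining exceptional groups}

\begin{prop}\label{exc}
For $q\ge8$ there are good frames for $F_4(q)$, ${}^2F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$.
\end{prop}

\pf We first treat $F_4$ for odd $p$, together with $E_7$ and $E_8$. In $G_2(p)\times SO_3(p)\le F_4(p)$, take the product of the $G_2$ frame and $R^+$. This is asymmetric. It lies in $A_2\tilde A_2.2$, with $SO_3\le\tilde A_2$, and $r$ acts as inverse transpose on each factor. By Lemma~\ref{sl3}, some member has this maximal subgroup as its group. For $E_7$ and $E_8$ we use the frames of Proposition~\ref{lin} in the subgroups $A_7$ and $A_8$, whose normalisers are maximal. Writing $U$ for the natural module, or $U'$ and $U''$ for those of the two factors, we obtain:
\[\begin{array}{c|c|c|c|cc}
X&W&p&\chi(W)&\dim C\ge&\dim\mathfrak m^\tau\le\\\hline
F_4&(U'\otimes S^2U'')\oplus\hbox{dual}&\hbox{odd}&12-2-6&16&7\\
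E_7&\wedge^4U&\hbox{odd}&26-10-14&49&23\\
E_7&\wedge^4U&2&22-6-12&&\\
E_8&\wedge^3U\oplus\hbox{dual}&\hbox{odd}&60-22-32&86&31\\
E_8&\wedge^3U\oplus\hbox{dual}&2&60-20-34&&
\end{array}\]
For odd $p$ these values come from characters. The modules are $U'=U''=R$ for $F_4$, with $r$ transposing the two halves of $W$; then $R^+\oplus R^-\oplus1^+\oplus1^-$ for $E_7$; and for $E_8$ the module $I_9$, which is $R^+\oplus R^-\oplus R^-$ over both $A$ and $B$.

For $p=2$ we use (\ref{mod}). The exterior powers of $P$ are permutation modules, and this gives $W^A$. For $E_7$ the terms $\wedge^i(\omega P)\otimes\wedge^{4-i}(\bar\omega P)$ contribute $0,1,4,1,0$. For $E_8$, the third and second exterior powers of $\omega P\oplus\bar\omega P$ contribute $6$ and $4$ to each half. Decomposing into eigenspaces of $\tau$ gives $\dim W^B=5+5+1+1$ for $E_7$, and $14+3$ in each half for $E_8$.

This proves density if $p\ne3$. The last two columns are for $p=3$. There $\tau$ is the reduction of a permutation matrix over $\bf Z$, so by semicontinuity $\dim C$ is at least its value in characteristic $0$. For $E_7$ we have $\mathfrak m=\mathfrak{sl}_8$. For $F_4$ and $E_8$, the element $\tau$ permutes the root spaces of $M$ freely and acts non-trivially on the Cartan subalgebra, which gives the stated bounds. In each case $\dim\cbar\ge\dim C-\dim\mathfrak m^\tau$ exceeds $\dim W^A+\dim W^B$, so (\ref{ineq}) fails.

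Next take $F_4$ with $p=2$. The special isogeny $\psi$ may be chosen to transpose the factors of a subgroup $B_2B_2\le C_4$, and then $\psi(C_4)=B_4$. This gives the subgroup $Sp_4(2)$ of ${}^2F_4(2)$; see~\cite{Mal}. It acts on the natural module of $C_4$ as the sum of its two $4$-dimensional modules. So the asymmetric frame $P\perp Q$ is fixed by $\psi$. It has a member with group $C_4$, and hence also one with group $B_4$. These are non-conjugate maximal subgroups, so the frame is dense in $F_4$.

For $E_6$ we use the $F_4$ frames, since $F_4(q)$ lies in both finite forms. As $F_4$ is maximal, by Lemmas~\ref{env} and~\ref{escape} it is enough to find a member whose group has rank at least $5$. If $p=2$ the frame lies in $B_4\le D_5$, and it is dense in $D_5$ by the proof of Proposition~\ref{orth}. If $p$ is odd then $A_2\tilde A_2.2\le A_2^3.2$, where $\tilde A_2$ is diagonal in the last two factors and $r$ transposes them. By Lemmas~\ref{swap} and~\ref{sl3} the frame is dense in $A_2^3$. \qed

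\begin{prop}\label{d4}
There is a good frame for ${}^3D_4(q)$ for each even $q\ge8$.
\end{prop}

\pf Let $\gamma$ be the graph automorphism of order $3$ of $X=D_4$. It permutes three factors of a subgroup $A_1^4$, and centralises the fourth. Place the induced frame of Example~5A in the first three factors, and put $\tau=\gamma z$, where $z$ has order $3$ in the fourth. Take $z\in SL_2(q)$, and let the $x_i$ be the conjugates of an element of trace $0$ in $\F_{q^3}$. There are $q+1$ possible ratios $x_1/x_0$, so we can avoid $\F_4$. The frame is then fixed by $F$, and it is asymmetric. Some member has group $K$ with $K^0=A_1^3$.

A proper parabolic subgroup normalised by $K$ has Levi factor $A_1^3T_1$. It is the normaliser of one of the two $z$-invariant root subgroups of the fourth factor. The corresponding module $W$ has composition factors $\omega T_8$ and $\bar\omega$, or their conjugates. Since $T_8$ is free over $V$, and $\gamma$ has eigenspaces of dimensions $4,2,2$ on it, these have $\chi=2-0-1$ and $\chi=0$. Hence $\chi(W)>0$, and by Lemma~\ref{escape} some member is $X$-irreducible.

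Let $M$ be an envelope, and suppose that $M^0\ne X$. On each $8$-dimensional module, $K^0$ has composition factors of dimensions $4,2,2$. By Lemma~\ref{env}, $M^0$ has rank at least $3$, and on each of these modules it has a factor of dimension at least $4$ and none of dimension $1$. The reductive maximal connected subgroups of $X$ are $B_3$, $A_2$ and $A_1^4$; see~\cite{Tho}. If $M^0$ lies in a parabolic subgroup, then by~\cite[Theorem~3.10 and \S6]{BMR} it lies in a Levi factor, $A_3T_1$ or $A_1^3T_1$. Our conditions exclude $B_3$, $A_2$ and $A_3T_1$, so $M^0\le A_1^4$.

This subgroup $A_1^4$ corresponds to a decomposition $U=U'\perp U''$ into $4$-spaces. The group $M^0$ is irreducible on one summand, and by rank the summands are not isomorphic. So the decomposition is unique, and $M$ normalises $A_1^4$.

Take a member with group $M$. The group $N_X(A_1^4)$ permutes the four factors as a four-group, and $\tau$ permutes them as a $3$-cycle. Hence $s$, which commutes with $\tau$, normalises each factor. If $V$ does too, then $\Lambda$ acts on one factor, and by Lemma~\ref{two} it fixes a root subgroup. This contradicts $X$-irreducibility. So some $v_i$ transposes $U'$ and $U''$, and therefore $(uv_i,u)=0$ for all $u\in U$. But this is false on the summand $J_0\otimes J_1$ of the $V$-module $U$. Hence the frame is dense. \qed

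\section{Trialities as field automorphisms}

\begin{prop}\label{cube}
Let $q$ be a sufficiently large cube. Then $L_2(q)$, $S_4(q)$, $L_5(q)$ and $U_5(q)$ have maps in class~III. So have $L_4(q)$ and $U_4(q)$ if $q$ is odd, and $G_2(q)$, $L_7(q)$, $U_7(q)$ and, when it exists, $Sz(q)$ if $q$ is even.
\end{prop}

\pf The groups $L_2(q)$ are covered by~\cite{JP,LSt}. For $Sz(q)$ we imitate~\cite{JP}. By~\cite[Lemma~3.1]{JP} there is a generator $x_0$ of $\F_q$ whose conjugates $x_0,x_1,x_2$ over the subfield of index $3$ have sum $0$. In Suzuki's matrices~\cite{Suz}, let $v_i$ be the central element of the standard Sylow $2$-subgroup with parameter $x_i$, and let $r$ be the antidiagonal involution. A maximal subgroup containing a four-group is a Borel subgroup or a subfield subgroup. The first is excluded since $r$ and $v_0$ do not commute. The second is excluded since the trace of $v_0r$ is a Galois conjugate of $x_0$. The field automorphism of order $3$ gives a triality, and there is no duality because the outer automorphism group is abelian.

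In the other cases we apply Lemma~\ref{transfer}(b) to a product of two plain frames from Example~5A, with natural modules $J_0$ and $J_0'$. When $p=2$ we take these to be $J(x)$ and $J(y)$, with $x$ and $y$ not proportional.

{\sl Density.} Corollary~\ref{crit} applies to the following inclusions:
\[\begin{array}{l|c|l}
SL_2\times SL_2<Sp_4&\hbox{all }p&\chi(J_0\otimes J_0')=4-1-2\\
SO_3\times SO_3<SO_6&p\hbox{ odd}&\chi(S^2J_0\otimes S^2J_0')=9-3-5\\
SO_5<SL_5&p\hbox{ odd}&\chi(S^2U)=15-6-9\\
A_1\tilde A_1<G_2&p=2&\chi(J_0\otimes J_0'\otimes J_0'^{(2)})=8-2-4\\
G_2<SL_6&p=2&\chi(\wedge^2U)=15-6-9
\end{array}\]
Here the third line uses the frame from the first, and the fifth uses that from the fourth. In the fifth line $\dim U^V=2$, so Lemma~\ref{add} lets us add a trivial summand and reach $SL_7$. For $SL_5$ with $p=2$, take $U=(J_0\otimes J_0')\oplus1$. As in Lemma~\ref{add}, the generic member is irreducible, and by Lemma~\ref{env} so is the identity component of an envelope. In characteristic $2$ no proper connected subgroup of $SL_5$ is irreducible, so this frame is also dense.

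{\sl Algebraic automorphisms.} It is enough to show that no such automorphism sends $v_is$ to $v_js$, for generic $s$ and $i\ne j$. If $p$ is odd, there is a member in which $v_is$ has finite order and $v_js$ does not: in the first factor take $t_i=0$ and $t_j$ transcendental, and in the second take $s=r$. If $p=2$, take the limit in which $s$ is trivial in the second factor. On the natural module, the eigenvalues of $v_is$ other than $1$ are then $\mu_i^{\pm1}$, where $\mu_i+\mu_i^{-1}=x_it$. These pairs are distinct. In either case we contradict the equality of characteristic polynomials that such an automorphism would force in every limit.

{\sl The endomorphism $\phi$.} Let $F_1$ be the standard endomorphism with $F_1^3=F$. If $p=2$ take $\phi=F_1$, and let $x$ and $y$ be the triples of conjugates of two elements of trace $0$ which are independent over the subfield of index $3$. If $p$ is odd, the frame lies in $(X^{F_1})'$, and so does an element $z$ of order $3$ permuting the $v_i$ cyclically. Take $\phi=F_1z$. By Lang's theorem $\phi=F_1^g$ for some $g\in X$, and $g\in X^F$ since $\phi^3=F$. Replacing $r$ with $r^g\in G$ gives the required frame. \qed

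\noindent{\sl Proof of Theorem~\ref{main}.} The first assertion is Theorem~\ref{neg}. By the classification of finite simple groups and Theorem~\ref{large}, it remains to consider groups of Lie type with one of finitely many root systems, over large fields. Each such group not listed in the theorem either appears in Proposition~\ref{cube}, or has a good frame by one of Propositions~\ref{g2}, \ref{sp}, \ref{orth}, \ref{lin}, \ref{exc} and~\ref{d4}. In the latter case Lemma~\ref{transfer} provides a map in class~III. \qed

The constant in Lemma~\ref{transfer} has not been made explicit. It would be interesting to do this, and then to settle the remaining groups, including the sporadic ones, by computation.

\end{document}
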